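\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\car}{char}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\title{Jacobian matrices and the moduli stacks of\\ smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, over $\ZZ$, of Benoist's two theorems determining when the moduli stack of smooth complete intersections is separated and when it is Deligne--Mumford. Separatedness comes from the chain rule and the valuation of a determinant. The same computation proves a conjecture of Pukhlikov on regular models.
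\end{abstract}

\begin{center}
\textbf{MSC classification:} 14D23, 14M10, 14J50
\end{center}

\section{Introduction}

We recall what is known about the separatedness of moduli of complete intersections, then state the two theorems that this note reproves.

\subsection{Separatedness of moduli spaces}

Separatedness of a moduli stack is a uniqueness property: a family over a discrete valuation ring must be determined by its generic fibre. Matsusaka and Mumford \cite{MM} established it for smooth polarized varieties that are not ruled. For Fano varieties, which may be rational, other arguments are needed. Smooth hypersurfaces of degree at least $3$ are covered by geometric invariant theory (\cite{GIT}, Proposition 4.2 and Corollary 2.5), and also by work of Pukhlikov \cite{Pu} over $\mathbb{C}$.

Complete intersections of any codimension were settled by Benoist \cite{Be}. His is the only proof in this generality that we know of, and it is the one on which recent work such as \cite{LZ,Zh} relies.

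\subsection{Statement of the theorems}

Let $N\geq 2$, $1\leq c\leq N-1$ and $2\leq d_1\leq\dots\leq d_c$, and put $n=N-c$. All complete intersections below lie in $\PP^N$ and have multidegree $\mathbf{d}=(d_1,\dots,d_c)$, hence dimension $n$. The smooth ones form an open subscheme $H$ of the Hilbert scheme of $\PP^N_\ZZ$, and their moduli stack is $\cM=[PGL_{N+1}\backslash H]$.

\begin{thm}[\cite{Be}, Th\'eor\`eme 1.6]\label{DM}
The stack $\cM$ fails to be Deligne--Mumford exactly in these cases:
\begin{enumerate}[(i)]
\item $\mathbf{d}=(2)$;
\item $\mathbf{d}=(3)$ and $N=2$;
\item $\mathbf{d}=(2,2)$ and $N$ is odd.
\end{enumerate}
It becomes Deligne--Mumford after inverting $3$ in case (ii), and after inverting $2$ in case (iii).
\end{thm}

\begin{thm}[\cite{Be}, Th\'eor\`eme 1.7]\label{sep}
The stack $\cM$ is separated if and only if $\mathbf{d}\neq(2)$.
\end{thm}

Quadrics are disposed of at once. Their stabilizers are affine of dimension at least $(N+1)^2-\binom{N+2}{2}>0$, so $\cM$ is neither separated nor Deligne--Mumford. \emph{From now on, $\mathbf{d}\neq(2)$.}

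\medskip

The obstacle to Theorem \ref{sep}, identified in \cite{Be}, \S2.1.2, is that two models of one complete intersection cannot be compared equation by equation. Benoist overcomes it by diagonalizing the generic isomorphism, studying its limit with a theorem on tangencies, and analysing monomials in three cases. We compare the two systems of equations as a whole. The matrix relating them has polynomial entries, but its determinant is a constant, so it can be estimated from the Jacobian matrices at one well-chosen point. If the isomorphism does not extend, this gives $d_1+\dots+d_c\leq 2c$. Only intersections of quadrics remain, and a few lines of linear algebra exclude them.

For Theorem \ref{DM}, we turn an infinitesimal automorphism into a polynomial differential form and look at the degree of its coefficients. This replaces the Bott vanishing theorem, the Koszul spectral sequences and the reduction of pencils of quadrics to normal form used in \cite{Be}.

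Theorem \ref{sep} is proved in Section \ref{secsep} and Theorem \ref{DM} in Section \ref{secaut}. The two proofs share only the standard facts of \S\ref{general}, and neither uses a result of \cite{Be}. That paper also describes the automorphisms that do not preserve $\cO(1)$. They play no role in the two theorems and we do not discuss them.

\section{Separatedness}\label{secsep}

In this section $R$ is a complete discrete valuation ring with valuation $v$, uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. A bar denotes reduction modulo $t$, and $x=(x_0,\dots,x_N)$ is a column of variables.

\subsection{Statement and plan of the proof}

The stack $\cM$ is separated if and only if $PGL_{N+1}\times H\to H\times H$ is proper. Properness can be tested on rings $R$ as above (\cite{EGA2}, 7.3.8 and 7.3.9), so Theorem \ref{sep} reduces to the following statement.

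\begin{thm}\label{val}
Let $Z,Z'\subset\PP^N_R$ be closed subschemes, flat over $R$, whose geometric fibres are smooth complete intersections. If $f\in PGL_{N+1}(K)$ maps $Z_K$ onto $Z'_K$, then $f\in PGL_{N+1}(R)$.
\end{thm}

Indeed, $f(Z)=Z'$ then follows by taking closures. We fix equations in \S\ref{general}, prove the inequality on the degrees in \S\ref{projective}, and treat its equality case in \S\ref{quadrics}. The complement in \S\ref{pukh} is not used elsewhere.

\subsection{Generalities on complete intersections}\label{general}

Let $X$ be a complete intersection over a field $L$, with equations $F_1,\dots,F_c$. These form a regular sequence, and (\cite{FAC}, no.~78)
\begin{equation}\label{ACM}
\begin{gathered}
\bigoplus_{l\in\ZZ}H^0(X,\cO(l))=L[x]/(F_1,\dots,F_c),\\
H^q(X,\cO(l))=0\quad\text{for }0<q<n,\ l\in\ZZ.
\end{gathered}
\end{equation}
Thus $X$ is connected, and the $F_i$ generate its homogeneous ideal $I(X)$. This ideal contains no nonzero linear form, and its Hilbert function depends only on $N$ and $\mathbf{d}$.

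Now let $Z\subset\PP^N_R$ be a flat family of complete intersections, with homogeneous ideal $I$. By flatness, $R[x]/I$ has no torsion. So $I_l\otimes k$ is a subspace of $I(Z_k)_l$, of dimension $\dim I(Z_K)_l=\dim I(Z_k)_l$. Hence equations of $Z_k$ lift to forms $F_1,\dots,F_c\in I$, which generate $I$ by Nakayama's lemma.

We write $F$ for the column of these forms, and $J=(\partial F_i/\partial x_j)$ for its Jacobian matrix. Let $a\in R^{N+1}$ satisfy $F(a)=0$. If $\bar a$ is nonzero and defines a smooth point of $Z_k$, the Jacobian criterion shows that $J(a):R^{N+1}\to R^c$ is surjective. We use $F'$ and $J'$ in the same way for $Z'$.

\subsection{Projective automorphisms}\label{projective}

\subsubsection{Transition matrices}

Let $Z,Z',f$ be as in Theorem \ref{val}. Represent $f$ and $f^{-1}$ by matrices $g$ and $g'$ with entries in $R$, scaled so that $\bar g\neq0$ and $\bar g'\neq0$. Multiplying $g'$ by a unit, we get
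\[
gg'=g'g=t^m\,\mathrm{Id}\qquad\text{for some }m\geq0.
\]
We must show that $m=0$.

Since $g$ and $g'$ exchange the ideals of the generic fibres, we can write
\begin{equation}\label{U}
F'(gx)=U(x)F(x),\qquad F(g'x)=U'(x)F'(x),
\end{equation}
where $U$ and $U'$ are $c\times c$ matrices over $K[x]$ whose $(i,j)$ entries are homogeneous of degree $d_i-d_j$ (and zero if $d_i<d_j$). Every term of $\det U$ has degree $\sum_i(d_i-d_{\sigma(i)})=0$ for a permutation $\sigma$, and likewise for $U'$. So \emph{$\det U$ and $\det U'$ are constants}.

At a point $a$ with $F(a)=0$ we also have $F'(ga)=0$, and differentiating \eqref{U} at $a$ and at $ga$ gives
\begin{equation}\label{chain}
J'(ga)\,g=U(a)J(a),\qquad J(t^ma)\,g'=U'(ga)J'(ga).
\end{equation}

\subsubsection{The inequality on the degrees}

\begin{lemma}\label{key}
We have $v(\det U)\leq cm$, $v(\det U')\leq cm$, and
\[
v(\det U)+v(\det U')=(d_1+\dots+d_c)\,m.
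\]
Moreover, if $U$ is constant and $v(\det U)=cm$, then $t^{-m}U\in GL_c(R)$.
\end{lemma}

\begin{proof}
As $Z_k$ is reduced and lies in no hyperplane, it has a point $[\bar a]$ with $\bar g\bar a\neq0$. By Hensel's lemma, $\bar a$ lifts to $a\in R^{N+1}$ with $F(a)=0$. Since $[\bar a]$ and $[\bar g\bar a]$ are smooth points of $Z_k$ and $Z'_k$, both $J(a)$ and $J'(ga)$ map $R^{N+1}$ onto $R^c$. From \eqref{chain} and $gR^{N+1}\supset t^mR^{N+1}$ we get
\[
U(a)R^c=J'(ga)\,gR^{N+1}\supset t^mR^c.
\]
So $U(a)$ is invertible over $K$, and $t^mU(a)^{-1}$ has entries in $R$. Its determinant has valuation $cm-v(\det U)$. This gives the first inequality and the last assertion. The second inequality follows by symmetry, using another point.

By \eqref{chain} and the homogeneity of the rows of $J$,
\[
U'(ga)U(a)J(a)=J(t^ma)\,g'g=\diag(t^{md_1},\dots,t^{md_c})\,J(a).
\]
Cancel the surjection $J(a)$ and take determinants to obtain the equality.
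\end{proof}

\begin{proof}[Proof of Theorem \ref{val} when $d_c\geq3$]
The lemma gives $(d_1+\dots+d_c)\,m\leq2cm$. As $d_1+\dots+d_c>2c$, we have $m=0$.
\end{proof}

\subsection{Equations of degree 2}\label{quadrics}

The idea of finishing with a dimension count on a pencil is taken from \cite{Be}, \S2.4.3.

\begin{proof}[Proof of Theorem \ref{val} when $d_1=\dots=d_c=2$]
Here $c\geq2$. Suppose that $m>0$. By symmetry we may assume $\rk\bar g'\geq\rk\bar g$. The matrix $U$ is constant and both inequalities of Lemma \ref{key} are equalities. We may therefore replace $F$ by $t^{-m}UF$, so that $F'(gx)=t^mF(x)$ and $J'(gx)\,g=t^mJ(x)$. Substituting $x=g'y$ and dividing by $t^m$, we find
\[
F(g'y)=t^mF'(y),\qquad J(g'y)=J'(y)\,g.
\]

Let $P$ be the image of $\bar g'$ and $Q$ the span of the rows of $\bar g$, so that $\dim P\geq\dim Q\geq1$. Modulo $t$, the first identity says that $\bar F$ vanishes on $P$. The second says that the first two rows of $\bar J$ define linear maps $\varphi_1,\varphi_2:P\to Q$. Some combination $\lambda_1\varphi_1+\lambda_2\varphi_2$ with $(\lambda_1,\lambda_2)\neq(0,0)$ is not injective: any will do if $\dim P>\dim Q$, and otherwise we take a zero of its determinant. A nonzero vector of its kernel defines a point of $Z_k$ where $\bar J$ has rank less than $c$. This contradicts smoothness.
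\end{proof}

Theorem \ref{sep} is now proved.

\subsection{Pukhlikov's conjecture}\label{pukh}

Pukhlikov \cite{Pu} considered Theorem \ref{val} for regular, rather than smooth, models, with $R=\mathbb{C}[[t]]$ and $n\geq2$, and proved it for hypersurfaces. His conjecture, as reported in \cite{Be}, \S2.1.2, is that for each $c$ this stronger statement holds when $N$ is large, with finitely many exceptional multidegrees. The proof above shows that it is enough to exclude $(2,\dots,2)$, and that $N$ need not be large.

\begin{prop}
If $d_c\geq3$, Theorem \ref{val} holds for all flat families of complete intersections $Z,Z'\subset\PP^N_R$ that are regular schemes.
\end{prop}

\begin{proof}
We first check that $Z_k$ is reduced. Let $D$ be an irreducible component of $Z_k$ with its reduced structure, and let $\cI$ be its ideal in $\PP^N_R$. As $D$ is a Cartier divisor on $Z$, there is an exact sequence of conormal bundles
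\[
0\to\textstyle\bigoplus_i\cO_D(-d_i)\to\cI/\cI^2\to\cO_Z(-D)|_D\to0.
\]
The section $t$ of $\cI/\cI^2$ is nonzero, because $\PP^N_k$ is regular. The left-hand bundle has no nonzero section, because $\dim D\geq1$. So $t$ has nonzero image on the right, which means that $D$ has multiplicity one in $Z_k$. Being Cohen--Macaulay, $Z_k$ is therefore reduced.

We can thus choose a \emph{smooth} point $[\bar a]$ of $Z_k$ with $\bar g\bar a\neq0$, and lift it to $a$ as before. Let $\mathfrak{m}$ be the maximal ideal of the local ring of $Z'$ at $[\bar g\bar a]$. The section $[ga]$ of $Z'$ sends $\mathfrak{m}^2$ into $t^2R$, so $t\notin\mathfrak{m}^2$. As $Z'$ is regular, $Z'_k$ is smooth at $[\bar g\bar a]$. The same holds with $Z$ and $Z'$ exchanged, and this is all that the proof of Lemma \ref{key} requires. Hence $m=0$.
\end{proof}

\section{Automorphisms}\label{secaut}

\subsection{Infinitesimal automorphisms}

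Let $Z=\{F_1=\dots=F_c=0\}$ be a smooth complete intersection over an algebraically closed field $k$. Its punctured cone $C\subset\mathbb{A}^{N+1}_k\setminus\{0\}$ is smooth and irreducible of dimension $n+1$, and spans $k^{N+1}$.

To a matrix $A$ of size $N+1$ we attach the vector field $\xi_A=\sum_j(Ax)_j\,\partial/\partial x_j$. Over the dual numbers, $F_i(x+\varepsilon Ax)=F_i+\varepsilon\,\xi_A(F_i)$. So the Lie algebra of the stabilizer of $Z$ in $PGL_{N+1}$ is the space of matrices $A$ such that $\xi_A$ is tangent to $C$, modulo scalar matrices.

\subsubsection{Statement of the theorem}

Recall that $\mathbf{d}\neq(2)$.

\begin{thm}\label{Lie}
Exclude the case $\mathbf{d}=(3)$, $N=2$, $\car k=3$, and the case $\mathbf{d}=(2,2)$, $N$ odd, $\car k=2$. If $\xi_A$ is tangent to $C$, then $A$ is scalar.
\end{thm}

\subsubsection{Earlier work}

This statement is contained in \cite{Be}, Th\'eor\`eme 3.1. For hypersurfaces, see \cite{KS}, \cite{MMo} and \cite{KaSa}, Chapter 11. Our method comes from singularity theory. Lemma \ref{forms} is a graded version of classical results of Vetter \cite{Ve} and Greuel \cite{Gr}. Converting vector fields into forms and contracting with the Euler field underlies Kersken's description of the derivations of a quasihomogeneous complete intersection singularity in characteristic zero (\cite{Ke}; see \cite{GS}, \S3). We give a direct argument valid in every characteristic. The parity condition of Lemma \ref{constant} corresponds to that of \cite{Be}, Lemme 3.5.

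\subsection{Proof of the theorem}

\subsubsection{Differential forms on the cone}

\begin{lemma}\label{forms}
Let $0\leq p<n$. Every regular $p$-form on $C$ is the restriction of a polynomial $p$-form on $\mathbb{A}^{N+1}_k$. A polynomial $p$-form restricts to zero if and only if it lies in the ideal generated by the $F_i$ and the $dF_i$.
\end{lemma}

\begin{proof}
Consider the vector bundles $\cE_i=\Omega^1_{\mathbb{A}^{N+1}}|_C/\langle dF_1,\dots,dF_i\rangle$ on $C$. Thus $\cE_0$ is trivial and $\cE_c=\Omega^1_C$. For $i,p\geq1$ there are exact sequences
\begin{equation}\label{wedge}
0\to\Lambda^{p-1}\cE_i\xrightarrow{\ dF_i\wedge\ }\Lambda^p\cE_{i-1}\to\Lambda^p\cE_i\to0.
\end{equation}
We claim that $H^q(C,\Lambda^p\cE_i)=0$ when $q>0$ and $p+q<n$. If $p=0$ or $i=0$, this is \eqref{ACM}, since $H^q(C,\cO_C)=\bigoplus_lH^q(Z,\cO(l))$. Otherwise the group sits between $H^q(C,\Lambda^p\cE_{i-1})$ and $H^{q+1}(C,\Lambda^{p-1}\cE_i)$, which vanish by induction on $p+i$.

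In particular, \eqref{wedge} stays exact on global sections for $p<n$. By \eqref{ACM} and induction on $i$, the space $H^0(C,\Lambda^p\cE_i)$ therefore consists of the polynomial $p$-forms modulo the ideal $(F_1,\dots,F_c,dF_1,\dots,dF_i)$.
\end{proof}

Write $\iota_A$ for contraction with $\xi_A$, and $\iota$ for contraction with the Euler field $\xi_{\mathrm{Id}}$, which is tangent to $C$. We have $\iota^2=0$ and $\iota\,dF_i=d_iF_i$. Put $\omega=dF_1\wedge\dots\wedge dF_c$. As the $dF_i$ are independent at each point of $C$, a form $\gamma$ restricts to zero on $C$ if and only if the coefficients of $\omega\wedge\gamma$ vanish on $C$.

The next lemma is needed only for $\mathbf{d}=(3)$ and $\mathbf{d}=(2,2)$.

\begin{lemma}\label{constant}
Let $0<p<n$, and let $\alpha$ be a $p$-form with constant coefficients such that $\iota\alpha$ restricts to zero on $C$. If $d_1\geq3$, or $p$ is odd, or $\car k\neq2$, then $\alpha=0$.
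\end{lemma}

\begin{proof}
The coefficients of $\iota\alpha$ are linear, so Lemma \ref{forms} gives
\[
\iota\alpha=\sum_{d_i=2}dF_i\wedge\beta_i
\]
for some constant $(p-2)$-forms $\beta_i$. It suffices to show that this sum is zero, for then the contraction of $\alpha$ with every vector is zero. This is clear if $d_1\geq3$ or $p=1$. Otherwise, apply $\iota$ again:
\[
2\sum F_i\beta_i=\sum dF_i\wedge\iota\beta_i.
\]
If $p=2$, the right-hand side is zero and $\car k\neq2$, so the scalars $\beta_i$ vanish. If $p>2$, wedge with all the $dF_j$ with $j\neq i$. We see that the coefficients of $\omega\wedge\iota\beta_i$ vanish on $C$, so $\iota\beta_i$ restricts to zero. Then $\beta_i=0$ by induction on $p$.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Lie}]
Let $\mu$ be the nowhere vanishing $(n+1)$-form on $C$ defined by $\omega\wedge\mu=dx_0\wedge\dots\wedge dx_N$, and consider the $(n-1)$-form
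\[
\alpha=\iota\,\iota_A\,\mu.
\]
It suffices to prove that $\alpha=0$. Indeed, $Ax$ is then proportional to $x$ for all $x\in C$. Being irreducible, $C$ lies in one eigenspace of $A$, and since it spans $k^{N+1}$, the matrix $A$ is scalar.

Put $e=\sum_i(d_i-1)$, so that $e\geq2$. Under homotheties, the $x_j$ and $dx_j$ have weight $1$, and $\iota$ and $\iota_A$ preserve weights. Hence $\alpha$ has weight $N+1-\sum_id_i=(n-1)+(2-e)$. By Lemma \ref{forms}, it comes from a polynomial $(n-1)$-form whose coefficients are homogeneous of degree $2-e$. If $e\geq3$, it is zero.

Suppose that $e=2$, that is, $\mathbf{d}=(3)$ or $(2,2)$. Then $\alpha$ comes from a constant form, and $\iota\alpha=0$ on $C$. If $n\geq2$, Lemma \ref{constant} with $p=n-1$ gives $\alpha=0$. Its hypothesis holds because, for $\mathbf{d}=(2,2)$, the integer $p=N-3$ is odd when $N$ is even.

If $n=1$, then $\alpha\in k$. Let $\theta=\iota\,\iota_A(dx_0\wedge\dots\wedge dx_N)$, so that $\iota\theta=0$. Both vector fields are tangent to $C$, so the coefficients of $\theta-\alpha\,\omega$ are quadratic forms vanishing on $C$. For a plane cubic, this forces $\theta=\alpha\,dF_1$, and applying $\iota$ gives $3\alpha F_1=0$. For two quadrics, we have $\theta=\alpha\,dF_1\wedge dF_2+F_1\rho_1+F_2\rho_2$ with constant $2$-forms $\rho_i$, and applying $\iota$ gives
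\[
F_1\,(2\alpha\,dF_2+\iota\rho_1)=F_2\,(2\alpha\,dF_1-\iota\rho_2).
\]
The quadrics $F_1,F_2$ are coprime and the forms in parentheses have linear coefficients, so these forms vanish. Applying $\iota$ to the first gives $4\alpha F_2=0$. In both cases $\alpha=0$, by the hypothesis on $\car k$.
\end{proof}

\subsection{The Deligne--Mumford property}

\begin{proof}[Proof of Theorem \ref{DM}]
An algebraic stack is Deligne--Mumford if and only if its diagonal is unramified (\cite{LMB}, Th\'eor\`eme 8.1). For $\cM$, or its restriction to an open subset of $\Spec\ZZ$, this means that all geometric stabilizers have zero Lie algebra. So Theorem \ref{Lie} gives all the positive assertions. It remains to exhibit a nonzero Lie algebra in cases (ii) and (iii).

In characteristic $3$, take $F_1=x_0^3+x_1^3+x_2^3+x_0x_1x_2$. Its partial derivatives vanish together only at the coordinate points, which are not on the curve, so the curve is smooth. The field $x_1\,\partial/\partial x_1-x_2\,\partial/\partial x_2$ kills $F_1$ and is not a multiple of the Euler field.

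In characteristic $2$, with $N+1=2r\geq4$, we borrow an example from \cite{Be}, Proposition 3.8 (see \cite{Zh} for its automorphism scheme). Take coordinates $y_1,z_1,\dots,y_r,z_r$, distinct scalars $a_1,\dots,a_r$, and
\[
F_1=\sum_jy_jz_j,\qquad F_2=\sum_j(a_jy_jz_j+y_j^2+z_j^2).
\]
A nontrivial combination $\lambda_1dF_1+\lambda_2dF_2=\sum_j(\lambda_1+a_j\lambda_2)\,d(y_jz_j)$ can vanish only where at most one pair $(y_j,z_j)$ is nonzero. At such a point, $F_1=F_2=0$ forces that pair to vanish too. So these equations define a smooth complete intersection. The field $y_1\,\partial/\partial y_1+z_1\,\partial/\partial z_1$ kills both of them and is not a multiple of the Euler field.
\end{proof}

\end{document}
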